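\documentclass[a4paper,11pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\mathrm D}
\newcommand{\dd}{\mathrm d}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cD}{\mathcal D}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
{\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
}

\begin{document}

\par\noindent{\LARGE\bf B\"acklund transformations, nonlocal symmetries\\ and reduction operators\\ of generalized Burgers equations\par}

\vspace{7mm}\par\noindent\hspace*{5mm}\parbox{0.92\textwidth}{\small
The class of generalized Burgers equations $u_t+uu_x+f(t,x)u_{xx}=0$ is known to be normalized with respect to point transformations.
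We prove that for nonconstant~$f$ its six-dimensional equivalence group accounts for all B\"acklund transformations,
of any order and with any finite number of pseudopotentials,
and that all generalized and nonlocal symmetries reduce to Lie symmetries.
Both results are obtained for the wider class of general Burgers equations.
In the remaining, linearizable case, B\"acklund transformations are composed of Hopf--Cole, Darboux and point transformations.
We also show that the ``no-go'' case of the classification of regular reduction operators for nonconstant~$f$
gives at most three operators for each equation, and that this bound is attained.
}\par\vspace{2mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Group analysis of a class of differential equations usually starts from the point transformations between its members.
Many of the most useful transformations, such as those of Hopf--Cole and Miura, are not of this kind,
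and it is much harder to list them or to prove that there are none.

We solve this problem for the class of generalized Burgers equations
\begin{gather}\label{GBE}
\mathcal L_f\colon\quad u_t+uu_x+f(t,x)u_{xx}=0,\qquad f\ne0.
\end{gather}
Point transformations in this class were found by Kingston and Sophocleous~\cite{KS}.
Pocheketa and Popovych~\cite[Section~3]{PP} proved that the class is normalized:
every point transformation from~$\mathcal L_f$ to~$\mathcal L_{\tilde f}$ has the form
\begin{gather}\label{Group}
\begin{split}
&\tilde t=\frac{\alpha t+\beta}{\gamma t+\delta},\qquad
\tilde x=\frac{\kappa x+\mu_1t+\mu_0}{\gamma t+\delta},\\
&\tilde u=\frac{\kappa(\gamma t+\delta)u-\kappa\gamma x+\mu_1\delta-\mu_0\gamma}{\alpha\delta-\beta\gamma},\qquad
\tilde f=\frac{\kappa^2f}{\alpha\delta-\beta\gamma},
\end{split}
\end{gather}
with constant parameters, $\kappa(\alpha\delta-\beta\gamma)\ne0$.
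These transformations form the equivalence group~$G^\sim$.
On this basis they classified Lie symmetries, potential symmetries and reduction operators.
Opanasenko, Bihlo and Popovych~\cite{OBP1,OBP2} later extended the normalization theorem and the group classification
to the general Burgers equations
\begin{gather}\label{General}
u_t+C(t,x)uu_x=A^2(t,x)u_{xx}+A^1(t,x)u_x+A^0(t,x)u+B(t,x),\qquad CA^2\ne0.
\end{gather}
These results on transformations, as well as those of~\cite{Poch},
concern point (or contact) transformations of the equations or of their potential systems.

B\"acklund transformations of parabolic equations have been studied under restrictions on their form.
Nimmo and Crighton~\cite{NC} and Rybnikov~\cite{Ryb} considered low-order ansatzes,
and Marvan~\cite{Mar} classified irreducible ${\rm sl}_2$-valued zero-curvature representations.
Igonin~\cite{Igo} introduced the strategy of computing all coverings in order to exclude B\"acklund transformations of any order,
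and applied it to third-order equations. We follow this strategy.

Let $f$ be nonconstant on every open set. Our results for the class~\eqref{GBE} are the following.
\begin{itemize}\itemsep=0ex
\item Every B\"acklund transformation from~$\mathcal L_f$ to~$\mathcal L_{\tilde f}$ reduces to~\eqref{Group}
(Theorem~\ref{ThmBT} and Corollary~\ref{CorMain}).
The order, the finite number of pseudopotentials and the way in which the independent variables change are not restricted.
\item Every generalized symmetry of~$\mathcal L_f$, local or nonlocal, reduces to a Lie symmetry (Theorem~\ref{ThmSym}).
\item Besides $\p_t+u\p_x$, the equation~$\mathcal L_f$ has at most three non-Lie regular reduction operators,
and three do occur (Theorem~\ref{ThmRO}).
\end{itemize}
All three assertions fail for constant~$f$.
The first two are proved for all equations~\eqref{General} that are not linearized by the Hopf--Cole transformation,
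and the B\"acklund transformations of the linearizable ones are described as well.

Section~\ref{SecBack} contains the definitions and a lemma on differential substitutions.
Coverings are classified in Section~\ref{SecCov}.
This classification is applied to B\"acklund transformations in Section~\ref{SecBT} and to symmetries in Section~\ref{SecSym}.
Section~\ref{SecRO}, on reduction operators, is independent of the preceding ones.
The last section discusses the scope of the results.

\section{Theoretical background}\label{SecBack}

All objects are real and smooth, and the consideration is local.
Domains are connected and are shrunk when necessary.
An assertion holds \emph{near generic points} if it holds near each point of an open dense set.
We call an equation \emph{semilinear} if it has the form
\[
\cS\colon\quad v_t+f(t,x)v_{xx}+H(t,x,v,v_x)=0,\qquad f\ne0,
\]
and \emph{linear} if, in addition, $H$ is linear and homogeneous in $(v,v_x)$.
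We identify~$\cS$ with the manifold with the coordinates $t$, $x$ and $v_j=\p_x^jv$, $j\geqslant0$,
endowed with the total derivatives~$\D_t$ and~$\D_x$.
Each function on~$\cS$ depends on finitely many coordinates.
The notion of covering is due to Krasil'shchik and Vinogradov~\cite{KV}, who formalized the pseudopotentials of~\cite{WE}.

\begin{definition}
A \emph{covering}~$\cY$ of~$\cS$ of rank $N<\infty$ is a system $w_x=M$, $w_t=K$ for $w=(w^1,\dots,w^N)$
that is compatible in view of~$\cS$, where $M$ and~$K$ depend on~$w$ and on the coordinates of~$\cS$.
If $M$ and~$K$ are regarded as vector fields on the $w$-space, compatibility means that
\begin{gather}\label{ZC}
\D_tM-\D_xK+[K,M]=0.
\end{gather}
\end{definition}

The manifold obtained by adding the coordinates~$w$ is also denoted by~$\cY$.
For functions on it, $\D_t$ and~$\D_x$ stand for $\D_t+K$ and $\D_x+M$.
Coverings related by an invertible change $\bar w=\Phi(t,x,v_0,\dots,v_j,w)$ are \emph{equivalent}.
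A \emph{first integral} is a function annihilated by~$\D_t$ and~$\D_x$.
First integrals on~$\cS$ itself are constant, since $\D_xI=0$ forces $I=I(t)$.

Let $\hat\cS$ be another covering of~$\cS$.
A \emph{leaf of~$\cY$ modelled on~$\hat\cS$} is a solution~$w$ of the system~$\cY$ whose components are functions on an open subset of~$\hat\cS$.
It defines a map $\sigma\colon\hat\cS\to\cY$ that commutes with the projections to~$\cS$ and with the total derivatives.
A solution of~$\cY$ that meets a leaf stays in it locally, because $w$ is determined by~$v$ and by its value at one point.
Thus choosing a leaf amounts to fixing integration constants.

\begin{definition}\label{DefBT}
A \emph{B\"acklund transformation} from~$\cS$ to a semilinear equation
$\tilde\cS$: $\tilde v_{\tilde t}+\tilde f\tilde v_{\tilde x\tilde x}+\tilde H=0$
consists of a covering~$\cY$ of~$\cS$ and functions $T$, $X$, $U$ on~$\cY$ with the following properties.
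\begin{enumerate}\itemsep=0ex
\item[(i)] $\D_tT\,\D_xX-\D_xT\,\D_tX\ne0$.
Let $\tilde\D_t$ and~$\tilde\D_x$ be the (commuting) linear combinations of~$\D_t$ and~$\D_x$ that are dual to $\dd T$ and~$\dd X$.
\item[(ii)] The functions $\tilde t=T$, $\tilde x=X$, $\tilde v_j=\tilde\D_x^jU$ and $\tilde v_{\tilde t}=\tilde\D_tU$ satisfy~$\tilde\cS$.
\item[(iii)] The forms $\tilde\omega_j=\dd\tilde v_j-(\tilde\D_t\tilde v_j)\,\dd T-\tilde v_{j+1}\,\dd X$, $j\geqslant0$, are linearly independent at each point.
\end{enumerate}
\end{definition}

Condition~(iii) says that the map $\cY\to\tilde\cS$ is a submersion.
Hence the definition includes the usual one~\cite{KV,Igo}, where $\cY$ is a covering of both equations.
It also includes contact, reciprocal and potential admissible transformations.
The rank must be finite, since otherwise all derivatives of~$\tilde v$ could be taken as pseudopotentials, and any two equations would be related.

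A \emph{differential substitution} $\cS\to\tilde\cS$ is a triple of functions on~$\cS$ itself that satisfies (i) and~(ii)
and for which $\tilde\omega_0$ does not vanish identically on any open set.
Restrictions of the following kind are familiar for evolution equations, cf.~\cite{Sok}.

\begin{lemma}\label{LemSubst}
1. For any differential substitution $\cS\to\tilde\cS$ we have $T=T(t)$ and $X=X(t,x)$.
Near generic points, $U=U(t,x,v_0,\dots,v_n)$ with $U_{v_n}\ne0$ for some $n\geqslant0$, called the order of the substitution.
There $\cS$ is a covering of~$\tilde\cS$ of rank~$n$ that has no nonconstant first integrals on any open subset.

2. The restriction of a B\"acklund transformation to a leaf modelled on a semilinear equation is a differential substitution.
\end{lemma}

\begin{proof}
1. Put $\omega_j=\dd v_j-(\D_tv_j)\,\dd t-v_{j+1}\,\dd x$.
The total derivatives act on these forms as Lie derivatives, with
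$\D_x\omega_j=\omega_{j+1}$ and $\D_t\omega_j=-f\omega_{j+2}+\cdots$, where the dots involve smaller indices.
On forms annihilating~$\D_t$ and~$\D_x$, this action is linear over functions in the vector field.
The form~$\tilde\omega_0$ is such a form, so near a generic point $\tilde\omega_0=\sum_{j\leqslant n}\rho_j\omega_j$ with $\rho_n\ne0$.
We have $\tilde\omega_j=\tilde\D_x^j\tilde\omega_0$, and (ii) implies
\[
\tilde\D_t\tilde\omega_0+\tilde f\tilde\omega_2+\tilde H_{\tilde v_1}\tilde\omega_1+\tilde H_{\tilde v}\tilde\omega_0=0.
\]
If $\tilde\D_x=a\D_t+b\D_x$, then the coefficient of~$\omega_{n+4}$ here is $\tilde fa^2f^2\rho_n$.
Hence $a=0$, and $\tilde\D_xT=0$ gives $T=T(t)$.
The coefficient of~$\omega_{n+2}$ now yields $(\D_xX)^2=T_t\tilde f(T,X)/f$.
If $X$ depended on~$v_j$, with $j$ maximal, only the left-hand side would depend on~$v_{j+1}$.
Thus $X=X(t,x)$. By continuity both conclusions hold everywhere.

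It follows that $\rho_j=U_{v_j}$ and $\p\tilde v_j/\p v_{n+j}\ne0$.
Therefore $T$, $X$, $v_0,\dots,v_{n-1}$, $\tilde v_0,\tilde v_1,\dots$ are local coordinates on~$\cS$,
and $\cS$ is a covering of~$\tilde\cS$ with the pseudopotentials $v_0,\dots,v_{n-1}$.

2. The map~$\sigma^*$ is injective on covectors coming from~$\cS$, so its kernel at a point has dimension at most~$N$.
By~(iii), the forms $\sigma^*\tilde\omega_j=\tilde\D_x^j\sigma^*\tilde\omega_0$, $j\leqslant N$, do not all vanish at any point.
\end{proof}

Orders add under composition, and substitutions of order zero are point transformations.
A substitution $\psi=\cD\chi$ between linear equations, where $\cD$ is a linear differential operator in~$x$ with nonvanishing leading coefficient,
is called a \emph{Darboux transformation}.

\section{Coverings}\label{SecCov}

Coverings of the classical Burgers equation are a standard example in~\cite{KV}.
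For the class~\eqref{GBE}, the coverings arising from conservation laws were found in~\cite[Section~7]{PP}.
Here we find all coverings of the equations~\eqref{General}.

Taking $\int\dd x/C$ as the new space variable and subtracting a local solution from~$u$, we bring~\eqref{General} to the form
\begin{gather}\label{E}
\cE\colon\quad u_t+uu_x+f(t,x)u_{xx}+c(t,x)u_x+a(t,x)u=0.
\end{gather}
Put $\nu=f_{xx}-c_x+a$. If $\nu_x\equiv0$, choose $\lambda=\lambda(t)\ne0$ with $\lambda_t=\nu\lambda$. We say that $\cE$ is
\begin{itemize}\itemsep=0ex
\item of \emph{type}~0 if $\nu_x\ne0$ on a dense set;
\item of \emph{type}~1 if $\nu_x\equiv0$ and $\lambda f$ is nonconstant on every open set;
\item of \emph{type}~$\infty$ if $\nu_x\equiv0$ and $\lambda f$ is constant.
\end{itemize}
Every equation has one of these types near generic points, and we always work on such a domain.
The equation~$\mathcal L_f$ has $\nu=f_{xx}$, and it is of type~$\infty$ if and only if $f$ is constant.

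If $\nu_x\equiv0$, then $\cE$ has the rank-one covering
\begin{gather}\label{Pot}
v_x=\lambda u,\qquad v_t=-\lambda\big(\tfrac12u^2+fu_x+(c-f_x)u\big),
\end{gather}
which we identify with the potential equation
\[
\cP\colon\quad v_t+fv_{xx}+\frac{v_x^2}{2\lambda}+(c-f_x)v_x=0.
\]
We set $\hat\cE=\cE$ for type~0 and $\hat\cE=\cP$ for type~1.
For type~$\infty$, take $\lambda=1/(2f)$ and $\psi=e^v$.
Then $\cP$ becomes the linear equation $\cH_0$: $\psi_t+f\psi_{xx}+c\psi_x=0$, and $u=2f\psi_x/\psi$ is the Hopf--Cole transformation.
Each Darboux transformation $\psi=\cD\chi$ from a linear equation~$\cH$ to~$\cH_0$ makes $\cH$ a covering of~$\cE$ by the formula
\begin{gather}\label{HCD}
u=2f\,\p_x\ln|\cD\chi|.
\end{gather}

\begin{theorem}\label{ThmCov}
Let $\cY$ be a covering of~$\cE$.

1. If $\cE$ is of type~0, then near each point $\cY$ is equivalent to $w_x=w_t=0$.
If $\cE$ is of type~1, then near each point $\cY$ is equivalent to $w_x=v_xE(w)$, $w_t=v_tE(w)$,
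where $E$ is a vector field on the $w$-space and $v_x$, $v_t$ are given by~\eqref{Pot}.

2. If $\cE$ is of type~$\infty$, then every open subset of~$\cY$ contains a leaf modelled on a covering of the form~\eqref{HCD}.
\end{theorem}

We first lower the order of a covering by changes of pseudopotentials, as in~\cite{Igo}.
It is convenient to treat linear equations at the same time.

\begin{lemma}\label{LemNF}
Let $\e\in\{0,1\}$. Near each point, any covering of the equation $u_t+\e uu_x+fu_{xx}+cu_x+au=0$ is equivalent to
\begin{gather}\label{NF}
w_x=uA,\qquad w_t=-\big(fu_x+\tfrac\e2u^2+cu\big)A+u(fA)_x,
\end{gather}
where the vector field $A=A(t,x,w)$ satisfies
\begin{gather}\label{AEq}
A_t=fA_{xx}+(2f_x-c)A_x+\nu A,\qquad [A,A_x]=\frac\e{2f}A_x.
\end{gather}
\end{lemma}

\begin{proof}
Let $M$ involve no~$u_j$ with $j>n$, where $n\geqslant0$.
By~\eqref{ZC}, $K$ involves no~$u_j$ with $j>n+1$, and $K_{u_{n+1}}=-fM_{u_n}$.
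Then \eqref{ZC} is quadratic in~$u_{n+1}$ with the leading coefficient $fM_{u_nu_n}$.
Hence $M=M^1u_n+M^0$, where $M^1$ and~$M^0$ do not involve~$u_n$.
If $n\geqslant1$, take as new pseudopotentials the first integrals of the vector field $\p_{u_{n-1}}+M^1$
that equal~$w$ for a fixed value of~$u_{n-1}$.
The new~$M$ does not involve~$u_n$. By induction we reach $M=uA+M^0(t,x,w)$.
Passing in the same way to first integrals of $\p_x+M^0$, we obtain $M^0=0$.

Now $K=-fu_1A+K^0(t,x,u,w)$. The coefficient of~$u_1$ in~\eqref{ZC} gives
\[
K^0=-\tfrac\e2u^2A+u\big((fA)_x-cA\big)+K^{00}(t,x,w).
\]
The terms of~\eqref{ZC} free of~$u$ give $K^{00}_x=0$.
Passing to first integrals of $\p_t+K^{00}$, which depend on $(t,w)$ only, we obtain $K^{00}=0$.
The coefficients of~$u$ and~$u^2$ in~\eqref{ZC} are then the equations~\eqref{AEq}.
\end{proof}

Below $A_j=\p_x^jA$.

\begin{proof}[Proof of item 1 of Theorem~\ref{ThmCov}]
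Put $g=1/(2f)$, $\Theta={\rm ad}_A-g$ and $Z=[A_1,A_2]$.
The second equation of~\eqref{AEq} and its $x$-derivatives give
\[
\Theta A=-gA,\qquad \Theta A_1=0,\qquad \Theta A_2=g_xA_1,\qquad \Theta A_3=-Z+2g_xA_2+g_{xx}A_1.
\]
The Jacobi identity then gives $[A,Z]=2gZ$, i.e., $\Theta Z=gZ$.
The $t$-derivative of the equation $\Theta A_1=0$ is $[A_t,A_1]+\Theta A_{tx}=g_tA_1$.
Substituting $A_t$ from~\eqref{AEq}, we get
\begin{gather}\label{Key}
2fZ=2fg_xA_2+PA_1-g\nu_xA,\qquad P:=\nu g-g_t+fg_{xx}+(3f_x-c)g_x.
\end{gather}
Applying $\Theta^2$ yields $2fZ=-g\nu_xA$, and applying $\Theta$ to this equality yields $2fZ=g\nu_xA$.
Hence $Z=0$ and $\nu_xA=0$. For type~0 this means that $A=0$.

For type~1, the equation~\eqref{Key} becomes $2fg_xA_2+PA_1=0$, and applying~$\Theta$ gives $g_x^2A_1=0$.
On an open set where $f_x=0$ we have $P=(\lambda f)_t/(2\lambda f^2)$ and $PA_1=0$.
Therefore $A_1=0$ on a dense set, and hence everywhere.
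Now \eqref{AEq} gives $A=\lambda E(w)$, and \eqref{NF} has the required form.
\end{proof}

\begin{corollary}\label{CorCov}
Let $\cE$ be of type $k\in\{0,1\}$.
\begin{enumerate}\itemsep=0ex
\item A leaf modelled on~$\hat\cE$ passes through each point of any covering of~$\cE$.
\item Any covering system of~$\hat\cE$ is locally solved by functions on~$\hat\cE$.
\item Any differential substitution from a semilinear equation to~$\cE$ has order at most~$k$.
\end{enumerate}
\end{corollary}

\begin{proof}
The leaves are $w=w^0$ for $k=0$ and $w=\exp((v-v^0)E)\,w^0$ for $k=1$, where $v^0$ is arbitrary.
This also proves item~2 for $k=0$.
A covering of~$\cP$ is a covering of~$\cE$ with pseudopotentials $(v,w)$.
The first component of its leaf differs from~$v$ by a constant, which vanishes for a suitable~$v^0$.
This proves item~2 for $k=1$.
A covering of rank greater than~$k$ has a nonconstant first integral on some open subset,
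namely a component of~$w$ if $k=0$ and a first integral of~$E$ if $k=1$.
So item~3 follows from Lemma~\ref{LemSubst}.
\end{proof}

The last assertion of the next lemma is the correspondence between potential systems and Darboux transformations
established by Popovych, Kunzinger and Ivanova~\cite{PKI}. We include a short proof.

\begin{lemma}\label{LemLin}
Near generic points, any covering of a linear equation $\psi_t+f\psi_{xx}+c\psi_x+a\psi=0$ is equivalent to a system
\begin{gather}\label{LinPot}
y^i_x=\alpha^i\psi,\qquad y^i_t=-\alpha^i(f\psi_x+c\psi)+(f\alpha^i)_x\psi,\qquad i=1,\dots,r,\qquad z_x=z_t=0.
\end{gather}
Here $z$ is a tuple, and $\alpha^i=\alpha^i(t,x,z)$ are solutions of the adjoint equation with nonzero Wronskian in~$x$.
For each fixed~$z$, this covering is equivalent to a Darboux transformation $\psi=\cD\chi$ of order~$r$.
\end{lemma}

\begin{proof}
Use Lemma~\ref{LemNF} with $\e=0$. We claim that all~$A_j$ commute.
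Suppose that $[A_i,A_j]=0$ for $i+j\leqslant s$, which is true for $s=1$.
Differentiation in~$x$ gives $[A_i,A_j]=(-1)^i[A,A_{s+1}]$ for $i+j=s+1$.
Differentiation of $[A,A_{s-1}]=0$ in~$t$ gives
\[
0=f[A_2,A_{s-1}]+f[A,A_{s+1}]=2f[A,A_{s+1}].
\]
The claim follows by induction.

Near a generic point there is $r\leqslant N$ such that $A_0,\dots,A_{r-1}$ are pointwise independent and $A_r=\sum_{i<r}m_iA_i$.
Commutativity implies $A_j(m_i)=0$.
By~\eqref{AEq}, the $t$- and $x$-derivatives of $A_0,\dots,A_{r-1}$ are linear combinations of these fields.
The coefficients are built from functions of $(t,x)$, the~$m_i$ and their $x$-derivatives.
In particular, the span of these fields does not depend on $(t,x)$.
Choose coordinates $w=(y,z)$ in which $A_{i-1}=\p_{y^i}$ at a fixed $(t_0,x_0)$.
Then $m_i$ does not depend on~$y$.
Neither the above linear system nor its initial data depend on~$y$, so $A=\sum\alpha^i(t,x,z)\p_{y^i}$.
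This gives~\eqref{LinPot}.

Fix~$z$ and let $r\geqslant1$. Define $\beta_i(t,x)$ by $\sum_i\beta_i\p_x^l\alpha^i=\delta_{l,r-1}$ for $0\leqslant l<r$.
Then $\sum_i(\p_x^j\beta_i)\p_x^l\alpha^i$ equals~0 for $j+l<r-1$ and $(-1)^j$ for $j+l=r-1$.
Hence the Wronskian of the~$\beta_i$ is nonzero. For $\chi=\sum\beta_iy^i$ we have
\[
\D_x^j\chi=\sum_i(\p_x^j\beta_i)y^i,\quad j<r,\qquad
\D_x^r\chi=\sum_i(\p_x^r\beta_i)y^i+(-1)^{r-1}\psi.
\]
Thus the functions $\D_x^j\chi$, $j\geqslant0$, are linear coordinates on the covering over the $(t,x)$-plane.
In them, $\psi=\cD\chi$ with $\cD$ of order~$r$, and $\D_t\chi=\mathcal K\chi$ for a linear differential operator~$\mathcal K$.
The equation for~$\psi$ shows that $\mathcal K=-f\p_x^2+{}$lower-order terms.
\end{proof}

Item~2 of Theorem~\ref{ThmCov} follows by substituting $u=2f\psi_x/\psi$ into~$\cY$
and applying Lemma~\ref{LemLin} to the resulting covering of~$\cH_0$.

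\begin{remark}\label{RemDarboux}
For any linear equation and any~$r$, there is a Darboux transformation of order~$r$ to this equation over some part of any given $(t,x)$-domain.
Indeed, solve the Cauchy problem for the adjoint equation, in its well-posed direction, with data that locally equal $1,x,\dots,x^{r-1}$.
The Wronskian is nonzero near the initial line.
\end{remark}

\section{B\"acklund transformations}\label{SecBT}

We use two known facts on point transformations.
By~\cite[Proposition~1]{OBP2}, those between equations of the form~\eqref{E} are given by
\begin{gather}\label{Point}
\tilde t=T(t),\qquad \tilde x=X(t,x),\qquad \tilde u=U^1(t)u+U^0(t,x),\qquad U^1=X_x/T_t.
\end{gather}
By~\cite[Lemma~1]{PKI}, those between linear equations are given by
\begin{gather}\label{PointLin}
\tilde t=T(t),\qquad \tilde x=X(t,x),\qquad \tilde\chi=V^1(t,x)\chi+V^0(t,x).
\end{gather}

\begin{theorem}\label{ThmBT}
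Let $(\cY,T,X,U)$ be a B\"acklund transformation between equations $\cE$ and~$\tilde\cE$ of the form~\eqref{E}.
Then $\cE$ and~$\tilde\cE$ are of the same type.

1. If the type is 0 or~1, then on each leaf modelled on~$\hat\cE$ the triple $(T,X,U)$ is a point transformation~\eqref{Point} from~$\cE$ to~$\tilde\cE$.
Such a leaf passes through every point of~$\cY$.

2. If the type is~$\infty$, then every open subset of~$\cY$ contains a leaf on which the transformation has the parametric form
\begin{gather}\label{BTLin}
u=2f\,\p_x\ln|\cD\chi|,\qquad \tilde u=2\tilde f\,\p_{\tilde x}\ln|\tilde\cD\tilde\chi|.
\end{gather}
Here $\cD\colon\cH\to\cH_0$ and $\tilde\cD\colon\tilde\cH\to\tilde\cH_0$ are Darboux transformations,
and the linear equations $\cH$ and~$\tilde\cH$ are related by a point transformation~\eqref{PointLin}.
Conversely, any such data define a B\"acklund transformation.
\end{theorem}

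By a \emph{symmetry} of a semilinear equation we mean a function that satisfies the linearized equation,
i.e., the characteristic of an evolutionary vector field.
The change of independent variables $\bar t=({\rm sgn}\,f)\,t$, $\bar x=\int|f|^{-1/2}\dd x$ does not affect characteristics.
After omitting bars and renaming coefficients, it brings $\cE$ and~$\cP$ to the forms
\begin{gather}\label{Gauge}
u_t+u_2+(Cu+c)u_1+au=0,\qquad v_t+v_2+\tfrac12Cv_1^2+cv_1=0,
\end{gather}
respectively, with $C=C(t,x)\ne0$. In the second equation, $C=1/(\lambda f)$.

\begin{lemma}\label{LemZero}
The equation~$\cE$ has no nonzero symmetries $h(t,x,u)$.
If $\cE$ is of type~1, then all symmetries $h(t,x,v)$ of~$\cP$ are constant.
\end{lemma}

\begin{proof}
Use the forms~\eqref{Gauge} and split the linearized equation with respect to the first derivative.
For~$\cE$ this gives $h_{uu}=0$ and $2h_{xu}+Ch=0$, whence $h=0$. For~$\cP$ it gives
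\[
2h_{vv}+Ch_v=0,\qquad 2h_{xv}+Ch_x=0,\qquad h_t+h_{xx}+ch_x=0.
\]
The first equation implies $h=h^1(t,x)e^{-Cv/2}+h^0(t,x)$, and the second implies $h^1C_x=h^0_x=0$.
Where $h^1\ne0$, the coefficient of $ve^{-Cv/2}$ in the third equation gives $C_t=0$, so $C$ is locally constant.
This is impossible for type~1. Hence $h^1=0$, and then $h^0_t=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmBT}]
\emph{Let $\cE$ be of type 0 or~1.}
On a leaf we have a differential substitution $\hat\cE\to\tilde\cE$.
Consider it near a generic point, and let $n$ be its order.

Let $\check\cE$ be a semilinear equation that is a covering of~$\tilde\cE$ of rank~$r$, such as $\tilde\cP$ or a covering~\eqref{HCD}.
Pulling the covering system back by the substitution, we get a covering system of~$\hat\cE$.
By item~2 of Corollary~\ref{CorCov}, it is solved by functions on~$\hat\cE$.
Hence the substitution factors as $\hat\cE\to\check\cE\to\tilde\cE$, and $r\leqslant n$.
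If $\tilde\cE$ were of type~$\infty$, then $r$ could be arbitrarily large by Remark~\ref{RemDarboux}.
Therefore $\tilde\cE$ is of type $\tilde k\in\{0,1\}$.

Take $\check\cE=\tilde\cE$ if $\tilde k=0$ and $\check\cE=\tilde\cP$ if $\tilde k=1$, so that $r=\tilde k$.
Item~3 of Corollary~\ref{CorCov} gives $n\leqslant\tilde k$.
Thus $\hat\cE\to\check\cE$ has order zero, i.e., it is a point transformation that is projectable to $(t,x)$.
It maps symmetries of order zero to symmetries of order zero.
By Lemma~\ref{LemZero}, the types of~$\cE$ and~$\tilde\cE$ coincide.

For type~0 we have obtained a point transformation $\cE\to\tilde\cE$.
For type~1 we have $\tilde v=V(t,x,v)$.
The symmetry~$1$ of~$\tilde\cP$ corresponds to the symmetry~$1/V_v$ of~$\cP$, so $V_v$ is constant. Then
\[
U=\frac{\tilde v_{\tilde x}}{\tilde\lambda}=\frac{V_v\lambda u+V_x(t,x)}{\tilde\lambda X_x},
\]
which is again a point transformation $\cE\to\tilde\cE$.
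In both cases it has the form~\eqref{Point} near generic points of the leaf.
By continuity it has this form on the whole leaf.

\emph{Let $\cE$ be of type~$\infty$.}
In a given open subset of~$\cY$, choose a leaf modelled on a linear equation~$\cH$ as in Theorem~\ref{ThmCov}.
It gives a substitution $\cH\to\tilde\cE$.
Composing it with a Darboux transformation of order two to~$\cH$, we get a substitution of order at least two.
By item~3 of Corollary~\ref{CorCov}, $\tilde\cE$ is of type~$\infty$.

The Hopf--Cole covering $\tilde\cH_0\to\tilde\cE$ pulls back to a covering of~$\cH$ with the pseudopotential~$\tilde\psi$.
By Lemma~\ref{LemLin}, we can replace $\cH$ by the source of a Darboux transformation to~$\cH$ so that $\tilde\psi$ becomes a function on~$\cH$.
Since Darboux transformations are closed under composition, $u$ is still of the form~\eqref{HCD}.
We now have a substitution $\cH\to\tilde\cH_0$.
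By Lemma~\ref{LemSubst}, near a generic point it is a covering without nonconstant first integrals.
Hence there are no variables~$z$ in its form~\eqref{LinPot},
and it is equivalent to a Darboux transformation $\tilde\cD\colon\tilde\cH\to\tilde\cH_0$ of the same order.
The resulting substitution $\cH\to\tilde\cH$ has order zero, so it is of the form~\eqref{PointLin}.
This proves~\eqref{BTLin}.

Conversely, the formulas~\eqref{BTLin} make $\cH$ a covering of both $\cE$ and~$\tilde\cE$.
\end{proof}

Combining Theorem~\ref{ThmBT} with the description~\eqref{Group} of point transformations,
we obtain the extension of the normalization theorem of~\cite{PP}.

\begin{corollary}\label{CorMain}
Consider a B\"acklund transformation from~$\mathcal L_f$ to~$\mathcal L_{\tilde f}$.
If $f$ is nonconstant on every open set, then near generic points the transformation has the form~\eqref{Group},
with parameters that are constant on each leaf.
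If $f$ is constant, then so is~$\tilde f$.
In particular, two equations from the class~\eqref{GBE} are locally related by a B\"acklund transformation
if and only if they are locally $G^\sim$-equivalent.
\end{corollary}

\begin{remark}
The assumption on~$f$ is necessary: for constant~$f$, the choice $\cD=1$, $\tilde\cD=\p_x$ gives the well-known non-point transformation $\tilde u=u+2fu_x/u$.
The inequality $r\leqslant n$ in the proof also shows that there is no B\"acklund transformation from an equation of type 0 or~1 to a linear equation.
Thus the Hopf--Cole transformation already linearizes every equation~\eqref{General} that any B\"acklund transformation can map to a linear one.
\end{remark}

\section{Generalized and nonlocal symmetries}\label{SecSym}

Lie and potential symmetries of the equations~\eqref{GBE} were classified in~\cite{PP}.
Generalized symmetries of the classical Burgers equation are described in~\cite{PBP},
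and second-order equations with higher symmetries and no explicit dependence on~$t$ were classified by Svinolupov~\cite{Svi}.
We adapt the method of formal symmetries~\cite{MSS} to time-dependent coefficients and combine it with Theorem~\ref{ThmCov}.
A \emph{nonlocal symmetry} of~$\cE$ is a function~$\eta$ on an arbitrary covering such that
\begin{gather}\label{LinEq}
\D_t\eta+f\D_x^2\eta+(u+c)\D_x\eta+(u_x+a)\eta=0.
\end{gather}
We do not require that $\eta$ extend to the pseudopotentials.
Coverings of rank zero give the usual generalized symmetries.

\begin{theorem}\label{ThmSym}
If $\cE$ is of type 0 or~1, then on each leaf modelled on~$\hat\cE$ every nonlocal symmetry of~$\cE$ is the characteristic of a Lie point symmetry of~$\cE$.
\end{theorem}

\begin{proof}
\emph{Reduction to local symmetries of~$\hat\cE$.}
On a leaf, $\eta$ is a function on~$\hat\cE$. For type~0 put $\zeta=\eta$.
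For type~1, the system
\[
\zeta_x=\lambda\eta,\qquad \zeta_t=-\lambda\big(f\D_x\eta+(u+c-f_x)\eta\big)
\]
is compatible by~\eqref{LinEq}.
By Corollary~\ref{CorCov}, it is solved by a function~$\zeta$ on~$\cP$.
Eliminating~$\eta$ shows that $\zeta$ is a symmetry of~$\cP$.

Write $\hat\cE$ in the form~\eqref{Gauge}, denote its dependent variable by~$v$ in both cases, and put $\D=\D_x$.
The linearization operator is $\ell=\D_t+\D^2+p\D+q$.
Here $p=Cv+c$, $q=Cv_1+a$ for type~0, and $p=Cv_1+c$, $q=0$ for type~1.
Let $R=\sum_{i\leqslant n}r_i\D^i$, where $r_i=\zeta_{v_i}$. The linearization of the identity $\ell\zeta=0$ is
\begin{gather}\label{Formal}
[\ell,R]=-C\zeta\D-C(\D\zeta)\quad\text{for type 0},\qquad [\ell,R]=-C(\D\zeta)\D\quad\text{for type 1}.
\end{gather}
For $n\geqslant2$, the coefficients of $\D^{n+1}$ and~$\D^n$ give
\begin{gather}\label{Lead}
r_n=\alpha(t),\qquad r_{n-1}=\tfrac n2\alpha p+s,\qquad s=-\tfrac12\alpha_tx+\beta(t).
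\end{gather}

\emph{The order is at most two.}
Suppose that $n\geqslant3$ and $\alpha\ne0$ on an open set. The coefficient of~$\D^{n-1}$ in~\eqref{Formal} is
\[
\D_tr_{n-1}+2\D r_{n-2}+\D^2r_{n-1}+p\D r_{n-1}-(n-1)r_{n-1}\D p-\tbinom n2\alpha\D^2p-n\alpha\D q=0.
\]
Modulo the image of~$\D$, which contains all functions of $(t,x)$, the left-hand side equals
\[
\tfrac n2(\alpha\D_tp+\alpha_tp)-\tfrac12\alpha_tp-\tfrac{n-1}2\alpha_tp=\tfrac n2\alpha\D_tp.
\]
Hence $p$ is a conserved density and defines a covering with $z_x=p$.
By Corollary~\ref{CorCov}, $p$ lies in the image of~$\D$, so its variational derivative vanishes.
For type~0 this means $C=0$, a contradiction. For type~1 it means $C_x=0$.

In the latter case put $\phi=\frac12\big(Cv+\int c\,\dd x\big)$, so that $\D\phi=p/2$. Then
\[
e^\phi\ell e^{-\phi}=\D_t+\D^2+W,\qquad W=-\D_t\phi-\D^2\phi-(\D\phi)^2=-\tfrac12C_tv+W^0(t,x).
\]
The operator $\bar R=e^\phi Re^{-\phi}=\sum\bar r_i\D^i$ has the leading coefficient~$\alpha$ and satisfies
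\[
[\D_t+\D^2+W,\bar R]=-\D(C\zeta)\,(\D-p/2).
\]
The coefficients of $\D^n$ and~$\D^{n-1}$ show that $\bar r_{n-1}$ and $\bar r_{n-2}-\frac n2\alpha W$ are functions of $(t,x)$.
The coefficient of~$\D^{n-2}$ is
\[
\D_t\bar r_{n-2}+2\D\bar r_{n-3}+\D^2\bar r_{n-2}-\tbinom n2\alpha\D^2W-(n-1)\bar r_{n-1}\D W=-\delta_{n3}\D(C\zeta).
\]
Modulo the image of~$\D$ and terms that are affine in the~$v_j$, it reduces to $\frac n8\alpha CC_tv_1^2$, which comes from $\D_t\bar r_{n-2}$.
Taking the variational derivative and collecting the coefficient of~$v_2$, we obtain $C_t=0$.
Thus $\lambda f$ is constant on an open set, which contradicts the type.

\emph{Symmetries of order at most two.}
Use~\eqref{Lead} with $n=2$, where $\alpha$ may vanish.
It shows that $\zeta+\alpha\D_tv-sv_1$ depends only on $(t,x,v)$.
In the original independent variables, this means that
\[
\zeta=h(t,x,v)-\tau(t)v_t-\xi(t,x)v_x.
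\]
For type~0 the proof is complete.
For type~1, the equation~$\cP$ does not contain~$v$ explicitly, so $\zeta_v=h_v$ is also its symmetry.
By Lemma~\ref{LemZero}, $h_v$ is constant. Hence
\[
\eta=\frac{\D_x\zeta}\lambda=(h_v-\tau\nu-\xi_x)u+\frac{h_x(t,x)}\lambda-\tau u_t-\xi u_x,
\]
which is the characteristic of a point vector field on the space of $(t,x,u)$.
\end{proof}

Consequently, for nonconstant~$f$ the classification list in~\cite[Table~1]{PP} contains all generalized and nonlocal symmetries of~$\mathcal L_f$.
The theorem fails for type~$\infty$, where $\eta=2f\D_x(h/\psi)$ is a nonlocal symmetry for every solution $h(t,x)$ of~$\cH_0$.

\section{Reduction operators}\label{SecRO}

A \emph{regular reduction operator} of~$\mathcal L_f$ is a vector field $\p_t+\xi\p_x+\eta\p_u$ that satisfies the conditional invariance criterion.
We call it \emph{non-Lie} if it is not proportional to a Lie symmetry on any open set.
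For constant~$f$, such operators are parameterized by triples of solutions of the Burgers equation~\cite{PP13}.

Let $f$ be nonconstant on every open set.
We use the following result of~\cite[Section~6]{PP}; see also~\cite{PP12}.
The non-Lie regular reduction operators of~$\mathcal L_f$ are $\p_t+u\p_x$ and the vector fields
\begin{gather}\label{Q}
Q=\p_t+\xi(t,x)\p_x+p(t)(u-\xi)\p_u
\end{gather}
for which $\xi_{xx}\ne0$ on a dense set and
\begin{gather}\label{R}
f_t+\xi f_x-f\xi_x=pf,\qquad \xi_t+\xi\xi_x+f\xi_{xx}=0,\qquad p_t=p^2.
\end{gather}
For any one operator~\eqref{Q}, a transformation from~$G^\sim$ makes $p=0$.

In~\cite{PP} this was left as a ``no-go'' case, because the pairs $(f,\xi)$ correspond to arbitrary solutions of a family of nonlinear diffusion equations.
For a fixed equation, however, there is a uniform bound.

\begin{theorem}\label{ThmRO}
If $f$ is nonconstant on every open set, then $\mathcal L_f$ has at most three non-Lie regular reduction operators besides $\p_t+u\p_x$.
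There is an equation with exactly three.
\end{theorem}

\begin{proof}
\emph{Adapted coordinates.}
The system~\eqref{R} expresses all first derivatives of~$\xi$ and~$p$ in terms of $(t,x,\xi,p)$.
Hence distinct solutions $(\xi,p)$ differ at every point, and we may shrink the domain freely.
Suppose that there are four operators~\eqref{Q}, given by $(\xi,0)$ and $(\xi^i,p_i)$, $i=1,2,3$, where $\xi_{xx}\ne0$.

As in~\cite{PP12}, introduce~$\theta$ by $\dd\theta=(\xi\,\dd t-\dd x)/f$.
We use $(t,\theta)$ as coordinates.
A dot and a prime denote the corresponding partial derivatives, which are $\p_t+\xi\p_x$ and $-f\p_x$.
Put $L=\ln|f|$. The equations~\eqref{R} for $(\xi,0)$ give
$\xi_x=\dot L$, $\xi'=-\dot f$ and $\dot\xi=-f\xi_{xx}=\dot L'$. Therefore
\begin{gather}\label{Base}
\ddot f+\dot L''=0,\qquad \dot L'\ne0.
\end{gather}
In particular, we may assume that $L'\ne0$.

Write $\xi^i=\xi+f\phi_i$. The first equation of~\eqref{R} becomes $\phi_i'=p_i$, so $\phi_i=p_i\theta+a_i(t)$.
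For each~$t$, these polynomials in~$\theta$ are nonzero and pairwise distinct.
Since $(f\phi_i)_x=-L'\phi_i-p_i$, the second equation of~\eqref{R} becomes
\[
f\big(\dot\phi_i+2\dot L\phi_i-L'\phi_i^2-p_i\phi_i\big)+L''\phi_i+p_iL'=0.
\]
Put $F=1/f$, $S=1/L'$, $G=S(2\dot L+FL'')$ and $b_i(t)=\dot a_i-p_ia_i$. Then
\begin{gather}\label{Quad}
\phi_i^2=b_iS+\phi_iG+p_iF.
\end{gather}
Eliminating~$G$ from two of these equations, we get
\begin{gather}\label{Cub}
\phi_i\phi_j(\phi_i-\phi_j)=(b_i\phi_j-b_j\phi_i)S+\kappa_{ij}F,\qquad \kappa_{ij}(t):=p_ia_j-p_ja_i.
\end{gather}

\emph{The polynomials $\phi_i$ are pairwise nonproportional.}
Suppose that $\kappa_{ij}=0$ on an interval for some $i\ne j$.
Then $\phi_j=m(t)\phi_i$ with $m\ne0,1$, and \eqref{Cub} gives $L'=\beta(t)/\phi_i^2$ with $\beta\ne0$.
According to whether $p_i$ vanishes or not,
\[
L=\beta_0(t)+\beta_1(t)\theta\qquad\text{or}\qquad L=\beta_0(t)+\frac{\beta_1(t)}{\theta-\theta_0(t)},\qquad \beta_1\ne0.
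\]
The equation~\eqref{Base} reads $(\ddot L+\dot L^2)f+\dot L''=0$.
The derivatives of~$L$ are rational in~$\theta$, whereas $f=\pm e^L$ is not.
Hence $\ddot L+\dot L^2=0$ and $\dot L''=0$.
For the first form of~$L$, the coefficient of~$\theta^2$ in the former equation gives $\dot\beta_1=0$.
For the second form, $\dot L$ is both affine in~$\theta$ and bounded as $\theta\to\infty$.
In either case $\dot L'=0$, contrary to~\eqref{Base}.
So we may assume that $\kappa_{ij}\ne0$ for all $i\ne j$.

\emph{The contradiction.}
Put $(\mu_1,\mu_2,\mu_3)=(\kappa_{23},\kappa_{31},\kappa_{12})$.
Then $\sum\mu_i\phi_i=0$ and $\sum\mu_ip_i=0$, and \eqref{Quad} gives
\[
\sum\mu_i\phi_i^2=S\sum\mu_ib_i.
\]
The squares of three pairwise nonproportional polynomials of degree at most one are linearly independent.
Hence $\sum\mu_ib_i\ne0$, and $S$ is a polynomial in~$\theta$.
By~\eqref{Cub}, so is~$F$.
The identity $F=-SF'$ now forces $\deg S=1$.
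Therefore $f=K(t)z^{-n}$, where $z=\theta-\theta_0(t)$ and $n$ is a positive integer.

We have $\dot L'=-n\dot\theta_0z^{-2}$, so $\dot\theta_0\ne0$, and \eqref{Base} becomes
\[
\ddot Kz^{-n}+n(2\dot K\dot\theta_0+K\ddot\theta_0)z^{-n-1}+n(n+1)K\dot\theta_0^2z^{-n-2}+2n\dot\theta_0z^{-3}=0.
\]
It follows that $n=1$, $K\dot\theta_0=-1$ and $2\dot K\dot\theta_0+K\ddot\theta_0=0$, whence $\dot K=0$.
Then $S=-z$, $F=z/K$ and $G=1/K$.
The right-hand side of~\eqref{Quad} has degree at most one in~$\theta$, so all~$p_i$ vanish.
This contradicts $\kappa_{ij}\ne0$ and proves the bound.

\emph{Sharpness.}
For $0<t<1<\theta$, define $\theta(t,x)$ and~$f$ by
\[
x=(t-1)\ln\theta-t\ln(\theta-1)+\ln(\theta-t),\qquad f=-x'=\frac{t(1-t)}{\theta(\theta-1)(\theta-t)}.
\]
We claim that \eqref{R} has the three solutions
\[
\xi^{(s)}=\ln\frac\theta{\theta-1}-\frac1{\theta-s},\qquad (s,p)=(t,0),\quad\Big(1,-\frac1t\Big),\quad\Big(0,\frac1{1-t}\Big).
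\]
The function $\xi=\xi^{(t)}$ equals~$\dot x$.
So the dot is again $\p_t+\xi\p_x$, and $\xi'=-\dot f$, which is the first equation of~\eqref{R} with $p=0$.
Moreover, $\dot\xi=-(\theta-t)^{-2}=\dot L'=-f\xi_{xx}$, which is the second equation.

For $s=1$ and $s=0$, the quotient $\phi=(\xi^{(s)}-\xi)/f$ equals $-\theta/t$ and $(\theta-1)/(1-t)$, respectively.
Thus $\phi'=p$, and the first equation holds.
Since $\dot\xi^{(s)}=0$, the second equation reduces to $f\phi\,\xi^{(s)}_x+f\xi^{(s)}_{xx}=0$. It follows from
\begin{gather*}
\xi^{(1)}_x=-\frac{\theta-t}{t(1-t)(\theta-1)},\qquad f\xi^{(1)}_{xx}=-\frac1{t(\theta-1)^2},\\
\xi^{(0)}_x=\frac{\theta-t}{t(1-t)\theta},\qquad f\xi^{(0)}_{xx}=-\frac1{(1-t)\theta^2}.
\end{gather*}
In all three cases $p_t=p^2$ and $\xi^{(s)}_{xx}\ne0$.
\end{proof}

\section{Conclusion}

The source of the results on transformations and symmetries is the trichotomy of Theorem~\ref{ThmCov}.
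Up to integration constants, a general Burgers equation has no pseudopotentials, or has a single potential, or is linearizable.
In the first two cases there is a largest covering without first integrals, and it is itself a scalar evolution equation.
A B\"acklund transformation must identify the largest coverings of the two equations, and this leaves room only for point transformations.
The classifications of~\cite{PP,OBP1,OBP2} therefore remain complete for these equations
when generalized and nonlocal symmetries and B\"acklund equivalence are allowed.

The results are local, and they do not address points at which the type of an equation changes.
For linearizable equations, Theorem~\ref{ThmBT} reduces B\"acklund equivalence to Darboux equivalence of linear parabolic equations, which we have not classified.
Within the class~\eqref{GBE} this does not affect the equivalence problem, since all constant values of~$f$ are $G^\sim$-equivalent.
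Finally, Theorem~\ref{ThmRO} gives the exact maximum of the number of non-Lie regular reduction operators,
but we have not determined all equations at which it is attained.

\end{document}
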